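\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Non-separating out-branchings in large digraphs of independence number 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An out-branching of a digraph is {\bf non-separating} if the arcs outside it form a strong spanning subdigraph. Bang-Jensen, Bessy and Yeo proved that a 2-arc-strong digraph of independence number at most 2 has such a branching if its minimum in-degree is at least 5, or at least 3 when it has no 2-cycle. They conjectured that large digraphs need no degree condition. We prove this conjecture: 60000 vertices suffice. We also disprove their stronger conjecture that the root can be prescribed, even for oriented graphs of arbitrarily large minimum in-degree.\\
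{\bf Keywords:} non-separating branching; independence number; arc-connectivity; splitting off; bibranching.
\end{abstract}

\section{Introduction}

An {\bf out-tree} is an oriented tree in which one vertex, the {\bf root}, reaches all the others. An {\bf out-branching} of a digraph $D$ is an out-tree spanning $D$, and reversing all arcs gives the notion of an {\bf in-branching}. An out-branching $B^+$ is {\bf non-separating} if $D\setminus A(B^+)$ is strong.

By a theorem of Edmonds \cite{Ed}, a $k$-arc-strong digraph has $k$ arc-disjoint out-branchings from any root. Much less is known when in- and out-branchings are mixed. Thomassen \cite{Th} conjectured that some constant arc-connectivity forces an out-branching and an in-branching with no common arc. Bang-Jensen and Yeo \cite{BY} conjectured that some constant even forces two arc-disjoint strong spanning subdigraphs. Having a non-separating out-branching lies between these two properties.

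Suppose that $D$ is 2-arc-strong and has independence number $\alpha(D)\le 2$. Bang-Jensen, Bessy, Havet and Yeo \cite{BBHY} proved that $D$ has an out-branching which is arc-disjoint from some in-branching. Bang-Jensen, Bessy and Yeo \cite{BBY} found infinitely many such $D$ without two arc-disjoint strong spanning subdigraphs. For the intermediate property they proved the following.

\begin{theorem}\cite{BBY}\label{thm:old}
A 2-arc-strong digraph $D$ with $\alpha(D)\le2$ has a non-separating out-branching if $\delta^-(D)\ge5$, or if $\delta^-(D)\ge3$ and $D$ has no 2-cycle.
\end{theorem}

Their examples on 6 and 8 vertices show that the degree conditions cannot simply be deleted. They conjectured that this happens only in small digraphs.

\begin{conjecture}\cite{BBY}\label{conj:free}
Every sufficiently large 2-arc-strong digraph of independence number 2 has a non-separating out-branching.
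\end{conjecture}

\begin{conjecture}\cite{BBY}\label{conj:root}
In every sufficiently large 2-arc-strong digraph of independence number 2, each vertex is the root of a non-separating out-branching.
\end{conjecture}

Recently Zhou, Bang-Jensen and Gao \cite{ZBG} considered $k$-arc-strong digraphs in which every vertex has at most $\ell$ non-neighbours and whose order is large in terms of $k$ and $\ell$. They obtained $k$ arc-disjoint strong spanning subdigraphs, provided that there is no 2-cycle or that all in- and out-degrees are at least $2k+\ell$. This leaves both conjectures open, since $\alpha(D)\le 2$ does not bound the number of non-neighbours of a vertex.

Our main result proves Conjecture \ref{conj:free}.

\begin{theorem}\label{thm:main}
Every 2-arc-strong digraph $D$ with $\alpha(D)\le2$ and at least $60000$ vertices has a non-separating out-branching.
\end{theorem}

Neither the arc-connectivity nor the bound on $\alpha(D)$ can be relaxed, however large $D$ is (see Section \ref{sec:rem}). The root must also be left free, so Conjecture \ref{conj:root} is false.

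\begin{theorem}\label{thm:root}
For every $k$ there are infinitely many 2-arc-strong oriented graphs $D$ with $\alpha(D)=2$ and $\delta^-(D)\ge k$ in which some vertex is the root of no non-separating out-branching.
\end{theorem}

The proof of Theorem \ref{thm:main} does not use Theorem \ref{thm:old}. It shares two ingredients with \cite{ZBG}: removing a vertex of large degree by deleting arcs and splitting off the rest, and Schrijver's theorem on bibranchings. Splitting off was used for a related problem in \cite{BW}. The main new step is Theorem \ref{thm:hub}. It deals with a vertex that is joined by parallel arcs to everything outside a semicomplete subdigraph.

Section \ref{sec:pre} collects the tools, and Section \ref{sec:sd} contains a lemma on semicomplete digraphs. Theorem \ref{thm:hub} is proved in Section \ref{sec:hub}, Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:root} in Section \ref{sec:root}. Section \ref{sec:rem} ends with some questions.

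\section{Terminology and Preliminaries}\label{sec:pre}

We use the notation of \cite{BG}. A {\bf multidigraph} may have parallel arcs but has no loops. Paths are directed. We write $d^+(X)$ and $d^-(X)$ for the numbers of arcs leaving and entering a vertex set $X$, and $X+v$ for $X\cup\{v\}$. A multidigraph is {\bf 2-arc-strong} if $d^+(X)\ge2$ for all non-empty proper vertex subsets $X$. An arc of such a multidigraph is {\bf critical} if it leaves a set $X$ with $d^+(X)=2$. A multidigraph is {\bf semicomplete} if every two vertices are adjacent.

For an arc set $B$, we say that $u$ {\bf reaches $v$ in $B$} if some $(u,v)$-path has all its arcs in $B$. A red/blue colouring of the arcs is {\bf good} if the blue arcs form a strong spanning subdigraph and some vertex reaches all others by red paths. A multidigraph is {\bf good} if it has a good colouring, that is, if it has a non-separating out-branching.

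\subsection{Splitting off and bibranchings}

{\bf Splitting off} a pair of arcs $uv,vw$ replaces them by a new arc $uw$, which is discarded if $u=w$. If the resulting multidigraph on the same vertex set is good, then so is the original one: give both old arcs the colour of the new arc.

\begin{theorem}[Mader]\cite{Ma}\label{thm:mader}
Let $v$ be a vertex with $d^+(v)=d^-(v)$ in a 2-arc-strong multidigraph on at least three vertices. The arcs entering $v$ can be paired with those leaving $v$ so that splitting off all pairs and deleting $v$ gives a 2-arc-strong multidigraph.
\end{theorem}

\begin{theorem}[Schrijver]\cite{Sc}\label{thm:sch}
Let $(P,Q)$ partition the vertex set of a multidigraph into non-empty sets. Suppose that
\begin{equation}\label{eq:cuts}
d^+(X)\ge2\ \text{ for }\emptyset\ne X\subseteq P,\qquad d^-(X)\ge2\ \text{ for }\emptyset\ne X\subseteq Q.
\end{equation}
Then the arcs can be 2-coloured so that, in each colour, every vertex of $P$ reaches $Q$ and every vertex of $Q$ is reached from $P$.
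\end{theorem}

We need a version with one extra vertex. Let $(\{h\},P,Q)$ partition the vertex set, where $P$ or $Q$ may be empty. An {\bf exit path} of $v\in P$ is a path from $v$ to a vertex of $Q+h$ with all its other vertices in $P$. An {\bf entry path} of $v\in Q$ is a path to $v$ from a vertex of $P+h$ with all its other vertices in $Q$. A {\bf $(P,Q)$-colouring} is a 2-colouring of the arcs in which every vertex of $P$ has an exit path of each colour and every vertex of $Q$ has an entry path of each colour.

\begin{corollary}\label{cor:col}
If \eqref{eq:cuts} holds for the partition $(\{h\},P,Q)$, then there is a $(P,Q)$-colouring.
\end{corollary}

\begin{proof}
Replace $h$ by vertices $h^+$ and $h^-$, which inherit the arcs leaving and entering $h$, respectively. Add two arcs $h^+h^-$ and apply Theorem \ref{thm:sch} to $(P+h^+,Q+h^-)$.
\end{proof}

\subsection{Critical arcs}

\begin{lemma}\label{lem:count}
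Let $D$ be a multidigraph on $t$ vertices with $\alpha(D)\le2$. Then $D$ has at least $2t-6$ arcs. For $m\ge1$, at most $4m-2$ vertices have fewer than $m$ in-neighbours, and the same holds for out-neighbours.
\end{lemma}

\begin{proof}
By Mantel's theorem applied to the complement, any $s$ vertices span at least $s(s-2)/4$ adjacent pairs. The first claim follows from $\lceil t(t-2)/4\rceil\ge 2t-6$. If $s\geq 1$ vertices have fewer than $m$ in-neighbours, then $s(s-2)/4\le s(m-1)$, so $s\le4m-2$. Out-neighbours are symmetric.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $v$ be a vertex of a 2-arc-strong multidigraph $D$, and let $Y\subseteq V(D)-v$ satisfy $\alpha(D[Y])\le2$. At most six arcs from $Y$ to $v$ are critical, and at most six arcs from $v$ to $Y$ are critical.
\end{lemma}

\begin{proof}
Call $X\subseteq V(D)-v$ tight if $d^+(X)=2$. By submodularity of $d^+$, the union of two intersecting tight sets is tight. Hence the maximal tight sets are disjoint. Let $X_1,\dots,X_t$ be those that meet $Y$, and pick $y_j\in X_j\cap Y$. Every critical arc from $Y$ to $v$ leaves some $X_j$. In total $2t$ arcs leave these sets. By Lemma \ref{lem:count}, at least $2t-6$ of them join two of the vertices $y_j$, so at most six end in $v$. Reversing all arcs gives the second claim.
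\end{proof}

\subsection{Completing a strong spanning subdigraph}

The next proof adds one arc at a time, in the spirit of Lov\'asz's proof \cite{Lo} of Edmonds' theorem.

\begin{lemma}\label{lem:complete}
Let $h$ be a vertex of a 2-arc-strong multidigraph $D$. Let $T$ be an out-tree in $D$, with root $r$, such that $D\setminus A(T)$ is strong. Suppose that $B\subseteq A(D)\setminus A(T)$ satisfies the following.
\begin{description}
\item[(a)] $r$ reaches every vertex in $D\setminus B$.
\item[(b)] Every vertex reaches $h$ in $B$.
\item[(c)] The head of each arc of $B$ lies in $V(T)$ or is reached from $h$ in $B$.
\end{description}
Then $D$ is good.
\end{lemma}

\begin{proof}
Take $B$ maximal with these properties, and let $U$ be the set of vertices not reached from $h$ in $B$. If $U=\emptyset$, colour $B$ blue and the other arcs red. Otherwise let $X$ be the vertex set of an initial strong component of $D[U]$. Every arc entering $X$ has its tail outside $U$, so it is not in $B$, and adding it to $B$ preserves (b) and (c). To contradict maximality, it suffices to find such an arc $e\notin A(T)$ for which $r$ reaches all of $X$ in $D\setminus(B+e)$. Note that, by (c), no arc of $B$ has its head in $X\setminus V(T)$.

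If $X$ meets $V(T)$, let $e$ be any arc of $D\setminus A(T)$ entering $X$. Each vertex of $X$ is reached in $D[X]$ by a path whose only vertex in $V(T)$ is its first. These paths and $T$ avoid $B+e$.

If $X$ misses $V(T)$, take a shortest path from $r$ to $X$ in $D\setminus B$, and let $e$ be an arc entering $X$ other than the last arc of this path. Both the path and the strong subdigraph $D[X]$ avoid $B+e$.
\end{proof}

\section{Light out-branchings in semicomplete digraphs}\label{sec:sd}

An out-branching $T$ of a multidigraph $K$ is {\bf light} if every vertex set entered by at least two arcs of $T$ is also entered by an arc of $K\setminus A(T)$. A spanning path with at most two arcs is always light.

If $K$ is a subdigraph of a 2-arc-strong multidigraph $D$ and $T$ is light in $K$, then $D\setminus A(T)$ is strong. Indeed, a non-empty proper subset $X$ of $V(D)$ entered only by arcs of $T$ is entered by two of them, and then $X\cap V(K)$ violates the definition.

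Semicomplete digraphs of order at least 4 have arc-disjoint out- and in-branchings \cite{BBHY}. We need the out-branching to be light. The extension step below is adapted from the treatment of safe spanning trees in \cite{BBY}.

\begin{lemma}\label{lem:sd}
Let $K$ be a non-empty semicomplete multidigraph which is not a tournament on two or three vertices. Then $K$ has a light out-branching $T$ such that $K\setminus A(T)$ has an in-branching.
\end{lemma}

\begin{proof}
Suppose that $T'$ is a light out-branching of $K-v$ and that two in-neighbours $u,w$ of $v$ are joined by an arc $uw$ not in $T'$. We call $T=T'+uv$ an extension of $T'$. It is light. Indeed, if $X$ is entered only by arcs of $T$, then the path $uwv$ shows that $uv$ does not enter $X$, and at most one arc of $T'$ does. Moreover, $K\setminus A(T)$ has an in-branching if $v$ is a sink of $K$, since then every vertex still reaches $v$. It also has one if $v$ is not a sink and $(K-v)\setminus A(T')$ has one.

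We use induction on $n=|V(K)|$, noting that adding arcs to $K$ preserves the conclusion. The case $n=1$ is trivial. If $n=2$, then $K$ has at least two arcs, and any one of them serves as $T$.

Let $n=3$. We may assume that $K$ has vertices $a,b,c$ and exactly four arcs, two of which join $a$ and $b$. If $c$ is a sink, use an extension. Otherwise assume that $cb$ is an arc. If $ca$ is an arc, then by symmetry assume that $ab$ is an arc and take $T=cab$. If $ac$ and $ba$ are arcs, take $T=bac$. In the remaining case $K$ contains $ac$ and two copies of $ab$. Take $T=\{ab,ac\}$, which is light because of the second copy. In each of these three cases, $cb$ and the unused arc between $a$ and $b$ form an in-branching.

For $n\ge4$ we may assume that $K$ is a tournament. Let $n=4$. If $K$ has a sink $v$, extend a hamiltonian path of $K-v$. The two tournaments without a sink consist of a path $v_1v_2v_3v_4$ together with
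\[
T=\{v_1v_3,v_1v_4,v_4v_2\}\quad\text{or}\quad T=\{v_2v_4,v_4v_1,v_1v_3\}.
\]
A non-empty set not entered by the path has the form $\{v_1,\dots,v_j\}$. Only one arc of $T$ goes from a higher to a lower index, so $T$ is light.

Let $n\ge5$. If some vertex $v$ has three in-neighbours, obtain $T'$ in $K-v$ by induction. As $T'$ is a tree, two of these in-neighbours are joined by an arc outside $T'$, so we can extend $T'$. Otherwise $K$ is the regular tournament on five vertices, which is the union of two arc-disjoint hamiltonian cycles. Take a hamiltonian path in one of them.
\end{proof}

\section{Non-separating out-branchings in digraphs with a hub}\label{sec:hub}

A vertex $h$ of a multidigraph $D$ is a {\bf hub} if $V(D)-h$ can be partitioned into possibly empty sets $I,O,F$ such that every vertex of $I$ sends at least two arcs to $h$, every vertex of $O$ receives at least two arcs from $h$, and $D[F]$ is semicomplete. The following result needs no bound on the order or on the independence number.

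\begin{theorem}\label{thm:hub}
Every 2-arc-strong multidigraph with a hub has a non-separating out-branching.
\end{theorem}

Fix such $D,h,I,O,F$ for this section. Choose disjoint arc sets $E_1,E_2$, each consisting of one arc $ih$ for every $i\in I$ and one arc $ho$ for every $o\in O$. Let $O_1$ be the set of vertices of $O$ that reach $I+h$ in $D-F$. Put $O_0=O\setminus O_1$ and $F^+=F\cup O_0$. Every arc leaving $O_0$ ends in $F$.

\begin{lemma}\label{lem:rootF}
Suppose that $D[F]$ has a light out-branching $T$ and that all vertices of $F$ reach a common vertex $a\in F$ in $D[F^+]\setminus A(T)$. Then $D$ is good.
\end{lemma}

\begin{proof}
Let $r$ be the root of $T$ and let $J=A(D[F^+])\setminus A(T)$. Since $T$ is light, $D\setminus A(T)$ is strong. Take an $(a,h)$-path in it, and let $f=uq$ be the first arc of this path that leaves $F^+$. Every vertex of $O_0$ reaches $F$ in $J$, so every vertex of $F^+$ reaches $u$ in $J$.

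Contract $F^+$ to a vertex $\varphi$, keeping parallel arcs. The result $D^*$ is 2-arc-strong. We identify its arcs with the corresponding arcs of $D$; those leaving $\varphi$ have their tails in $F$. We now define a set $B$ for Lemma \ref{lem:complete}.

\medskip\noindent{\em Case 1. Some arc $e$ goes from $O+h$ to $F$.}

Since $q\in I\cup O_1\cup\{h\}$, there is a $(\varphi,h)$-path in $D^*$ starting with $f$. Regard it as a flow with unit capacities and augment once. An augmenting path does not return to $\varphi$, so we obtain two arc-disjoint $(\varphi,h)$-paths, one starting with $f$ and the other with some arc $p$.

Move the tails of all other arcs leaving $\varphi$ to $h$, discarding loops. Then \eqref{eq:cuts} holds for $(P,Q)=(O_1+\varphi,I)$. For sets containing $\varphi$ this follows from the two paths, and for the other sets the relevant degree is unchanged. Take a $(P,Q)$-colouring. As $\varphi$ now has out-degree two, we can name the colours so that $f$ is blue and $p$ is red. Put
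\[
B=E_1\cup J\cup\{e,f\}\cup\{\text{blue arcs with tail in }O_1\}.
\]

\noindent{\em Case 2. No arc goes from $O+h$ to $F$.}

Here $O_0=\emptyset$. Take an $(O,I+\varphi)$-colouring of $D^*$ and name the colours so that $f$ is blue. All exit paths end in $I+h$. Let $W$ be a blue entry path of $\varphi$, and put
\[
B=E_1\cup J\cup A(W)\cup\{f\}\cup\{\text{blue arcs with tail in }O_1\}.
\]

In both cases $B$ is disjoint from $A(T)\cup E_2$. Apart from $e$, every arc of $B$ with head in $I$ or tail in $O_1$ is blue. We check the conditions of Lemma \ref{lem:complete} in $D$.

(a) The root reaches all of $F$ through $T$. There is also a path from $F$ to $I+h$ avoiding $B$. In Case 1, take a red exit path of $\varphi$; it does not return to $\varphi$ and so avoids $e$. In Case 2, take an arc other than $f$ leaving $F$ and, if its head is in $O$, continue along a red exit path. Using $E_2$, the root now reaches $h$ and all of $O$. Finally, for $i\in I$, take the part of a red entry path of $i$ that begins at its last vertex outside $I$. In $D$ this is a path from $V(D)\setminus I$ to $i$ avoiding $B$.

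(b) If $q\notin I+h$, then $q$ reaches $I+h$ in $B$. In Case 1 it does so along a blue exit path of $\varphi$, and in Case 2 along its own blue exit path. Thus, using $J$, $f$ and $E_1$, every vertex of $F^+\cup I$ reaches $h$ in $B$. Every vertex of $O_1$ reaches $F^+\cup I\cup\{h\}$ in $B$ along a blue exit path.

(c) In $B$, the vertex $h$ reaches all of $O$ by $E_1$. It then reaches $F$ by $e$ or $W$, and hence it reaches $u$ and $q$. This accounts for all heads of arcs of $B$ outside $F=V(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hub}]
Suppose that $D$ is not good. By Lemmas \ref{lem:sd} and \ref{lem:rootF}, either $F=\emptyset$ or $D[F]$ is a tournament on two or three vertices.

\medskip\noindent{\bf Claim A:} {\em If $|F|=3$ and $xyz$ is a path in $D[F]$, then there is no $(z,y)$-path with all inner vertices in $O_0$.}

\smallskip\noindent{\bf Proof of Claim A:} Such a path uses no arc of $D[F]$, since $zy$ is not an arc. Let $T=xyz$ if $xz$ is an arc, and $T=yzx$ otherwise. Then $T$ is light, and all vertices of $F$ reach $y$ in $D[F^+]\setminus A(T)$. So $D$ is good by Lemma \ref{lem:rootF}, a contradiction.

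\medskip By Corollary \ref{cor:col}, $D$ has an $(O,I\cup F)$-colouring.

\medskip\noindent{\bf Claim B:} {\em $F\ne\emptyset$, and no $(O,I\cup F)$-colouring has a monochromatic in-branching of $D[F]$.}

\smallskip\noindent{\bf Proof of Claim B:} Take an $(O,I\cup F)$-colouring, and suppose that $F=\emptyset$ or that $D[F]$ has a blue in-branching with root $z$. There is an out-branching $T$ of $D$ rooted at $h$ which consists of the arcs of $E_2$ leaving $h$ and of red arcs with heads in $I\cup F$. The multidigraph $G=D\setminus A(T)$ contains $E_1$, all blue entry and exit paths, and all blue arcs of $D[F]$. Hence $h$ reaches every vertex in $G$. If $F=\emptyset$, then every vertex reaches $h$ in $G$, and $D$ is good. So $F\neq\emptyset$, and every vertex reaches $h$ or $z$ in $G$.

Let $S$ be the set of vertices reached from $z$ in $G$. As $G$ is not strong, $h\notin S$, and so $S\subseteq F\cup O$. All arcs leaving $S$ belong to $T$. Their heads are therefore distinct and lie in $I\cup F$.

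Suppose that one of these arcs has its head $i$ in $I$. Replacing it in $T$ by the arc $ih$ of $E_2$ gives an out-branching rooted at $i$. This branching is non-separating: the parallel arc $ih$ of $E_1$ remains available, and the released arc lets $z$ reach $h$. This is a contradiction.

Thus all arcs leaving $S$ end in $F$. There are at least two of them, so $|F|=3$, $S\cap F=\{z\}$, and both other vertices of $F$ receive an arc from $S$. Also $S-z\subseteq O_0$. Being the root of an in-branching of a tournament on three vertices, $z$ is the end of a path $xyz$ in $D[F]$. A path from $z$ through $S$ to $y$ now contradicts Claim A.

\medskip\noindent{\bf Completion of the proof.} Fix an $(O,I\cup F)$-colouring. A single arc and a 2-coloured directed triangle both have a monochromatic in-branching. So, by Claim B, $D[F]$ is a transitive tournament with arcs $xy,yz,xz$, and we may assume that $yz$ is blue while $xy$ and $xz$ are red.

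Every blue entry path of $x$ or $z$ uses $yz$. To see this, suppose otherwise and exchange the colours of $yz$ and $xz$. Exit paths are unaffected. The vertex $z$ still has a blue entry path, and hence so does every vertex of $I\cup F$. Red entry paths still exist, since $xyz$ can replace $xz$. The red path $xyz$ then contradicts Claim B.

It follows that no blue arc goes from $O$ to $x$ or $z$. It also follows that a blue entry path of $x$ passes through $z$. As $z$ is a sink of $D[F]$, this gives an arc $p$ from $z$ to $I$.

Let $f\ne p$ be another arc leaving $z$. If its head were in $O_0$, then a blue exit path of that head would run through $O_0$ to $y$, contrary to Claim A. So there is a path $W'$ from $z$ to $I+h$ which starts with $f$ and has all inner vertices in $O$. Let $c$ be the colour of its last arc, and let $W$ be an entry path of $z$ of colour $c$. We apply Lemma \ref{lem:complete} to the tree consisting of $z$ alone and the set
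\[
B=E_1\cup\{xz,yz\}\cup A(W)\cup A(W')\cup\{\text{arcs of colour $c$ with tail in }O\}.
\]
All vertices of $F\cup I$ reach $h$ in $B$, and the exit paths of colour $c$ take care of $O$. This gives (b). In $B$, the vertex $h$ reaches all of $O$, $W$ and $W'$, which gives (c). For (a), note that $z$ reaches $h$ and all of $O$ using $p$ and $E_2$, which avoid $B$. Every arc of $B$ with head in $(I\cup F)-z$ has colour $c$. So the entry paths of the other colour, shortened to start at $z$ if they contain it, reach the remaining vertices and avoid $B$. Hence $D$ is good, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to create a hub. The following lemma lets us discard vertices of large degree; compare \cite[Lemma 3.1]{ZBG}.

\begin{lemma}\label{lem:remove}
Let $D$ be a 2-arc-strong multidigraph on at least three vertices, and let $v$ satisfy $d^+(v),d^-(v)\ge13$. Suppose that $V(D)-v$ is the union of two sets, each inducing a subdigraph of independence number at most 2. Then there is a 2-arc-strong multidigraph $D'$ on $V(D)-v$, containing $D-v$, such that $D$ is good if $D'$ is good.
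\end{lemma}

\begin{proof}
By Lemma \ref{lem:crit}, at most 12 arcs entering $v$ and at most 12 arcs leaving $v$ are critical. The same lemma applies again after a non-critical arc at $v$ has been deleted. So we can delete arcs at $v$ one at a time, keeping the multidigraph 2-arc-strong, until $d^+(v)=d^-(v)=12$. Let $a$ be a deleted arc entering $v$ and $b$ a deleted arc leaving $v$. Obtain $D'$ from Theorem \ref{thm:mader}.

Given a good colouring of $D'$, give each of the 12 pairs the colour of its new arc, or blue if that arc was a discarded loop. In each colour, this preserves all reachability between vertices other than $v$. If some pair is blue, colour $a$ red. If all pairs are red, colour $a$ and $b$ blue. Either way $v$ is entered by arcs of both colours and left by a blue arc. Colouring the remaining arcs arbitrarily gives a good colouring of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
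Starting from $D$, repeatedly delete a vertex which has at least 14 in-neighbours and at least 14 out-neighbours among the vertices still present. Let $M$ be the set of deleted vertices and $L=\{u_1,\dots,u_l\}$ the set left at the end. Lemma \ref{lem:count} applied to $D[L]$ gives $l\le2\cdot54=108$. In particular $M\ne\emptyset$, and so $l\ge14$. This process only serves to order $M$, and we now return to $D$.

\medskip\noindent{\bf Choice of the hub.} For each $j\le l$, mark the vertices of $N^+(u_j)\cap M$ that have fewer than $j+12$ in-neighbours in this set. Also mark the vertices of $N^-(u_j)\cap M$ that have fewer than $j+12$ out-neighbours in that set. By Lemma \ref{lem:count}, the number of marked vertices is at most
\[
\sum_{j=1}^{108}2\bigl(4(j+12)-2\bigr)=57024<|M|.
\]
Choose an unmarked vertex $h\in M$. Put
\[
I=N^-(h)\cap L,\qquad O=(N^+(h)\cap L)\setminus I,\qquad F=L\setminus(I\cup O).
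\]
No vertex of $F$ is adjacent to $h$, so $D[F]$ is semicomplete.

\medskip\noindent{\bf Doubling the arcs at $h$.} We treat the vertices $u_j\in I\cup O$ in order of increasing $j$. For each of them we split off one pair of arcs at a vertex of $M-h$ not used before, keeping the multidigraph 2-arc-strong. No arc inside $M-h$ or inside $L+h$ will be removed.

Let $u_j\in I$. As $h$ is unmarked, there are at least $j+12$ vertices $w\in M-h$ such that $u_jwh$ is a path in $D$. At least 13 of them are unused, and for these both arcs are still present. By Lemma \ref{lem:crit} with $Y=M-h$, we can choose such a $w$ so that neither $u_jw$ nor $wh$ is critical in the current multidigraph. Split off this pair. The out-degree of any set drops by at most one, and it drops only if one of the two arcs leaves that set. So the result is 2-arc-strong, and it has a second arc $u_jh$. For $u_j\in O$, the symmetric argument gives a second arc $hu_j$.

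Call the resulting multidigraph $D_1$. If $D_1$ is good, then so is $D$.

\medskip\noindent{\bf Completion of the proof.} Remove the vertices of $M-h$ from $D_1$ by Lemma \ref{lem:remove}, in the order in which they were deleted at the start. We check that the lemma applies to each vertex $v$ in its turn. At least 14 in-neighbours and 14 out-neighbours of $v$ in $D$ are still present. In forming $D_1$, the vertex $v$ lost at most one arc in each direction, and Lemma \ref{lem:remove} never removes an arc between surviving vertices. Hence $d^+(v),d^-(v)\ge13$. The other surviving vertices lie in $L+h$ or $M-h$, and all arcs of $D$ between survivors in the same set are still present. So both parts have independence number at most 2.

We end with a 2-arc-strong multidigraph $D_2$ on $L+h$ containing $D_1[L+h]$. The partition $I,O,F$ shows that $h$ is a hub of $D_2$. By Theorem \ref{thm:hub}, $D_2$ is good, and therefore so are $D_1$ and $D$.
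\end{proof}

\section{Prescribing the root}\label{sec:root}

\begin{proof}[Proof of Theorem \ref{thm:root}]
Take disjoint 2-arc-strong tournaments $H,H'$ of minimum in-degree at least $k$, and vertices $q\in V(H)$ and $q'\in V(H')$. Form $D$ by adding three vertices $s,x,x'$ and the following arcs:
\begin{itemize}
\item $sx,\ sx',\ xq,\ xq',\ x'q,\ x'q'$;
\item all arcs from $V(H)-q$ to $x$, and from $V(H')-q'$ to $x'$;
\item all arcs from $V(H)\cup V(H')$ to $s$.
\end{itemize}
Then $D$ is an oriented graph with $\delta^-(D)\ge k$. The sets $V(H)\cup\{s,x\}$ and $V(H')+x'$ induce tournaments and $x,x'$ are non-adjacent, so $\alpha(D)=2$.

After any one arc is deleted, $H$ and $H'$ are still strong, and each of them still reaches $s$ and is reached from $s$. Each of $x,x'$ still has an in-neighbour and an out-neighbour in $V(H)\cup V(H')$. Hence $D$ is 2-arc-strong.

Suppose that $T$ is a non-separating out-branching rooted at $s$. Each of $s,x,x'$ has out-degree two in $D$, so it is the tail of at most one arc of $T$. By symmetry, assume that $T$ contains $sx$ but not $sx'$. The only arcs entering $V(H')+x'$ are $sx'$ and $xq'$. Thus $T$ contains $xq'$, and hence not $xq$. The only arcs entering $V(H)$ are $xq$ and $x'q$, so $T$ contains $x'q$. But $sx$ and $x'q$ are the only arcs entering $V(H)+x$, and both lie in $T$, a contradiction.
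\end{proof}

\section{Remarks and open problems}\label{sec:rem}

Theorem \ref{thm:main} fails for arbitrarily large digraphs if 2-arc-strong is replaced by strong. A vertex of in-degree one must be the root, and there are arbitrarily large strong tournaments with two such vertices.

It also fails if $\alpha(D)\le2$ is replaced by $\alpha(D)\le3$. Let $\tilde D$ be the 2-arc-strong digraph on six vertices from \cite{BBY}, which has independence number 2 and is not good. Identify one of its vertices with a vertex of a large complete digraph. The result is 2-arc-strong and has independence number at most 3. It is not good, since contracting the complete digraph would turn a good colouring into one of $\tilde D$.

We have not optimised the constant 60000, and for smaller orders our result does not supersede Theorem \ref{thm:old}. The example on eight vertices in \cite{BBY} shows that the best constant is at least 9.

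\begin{problem}
Determine the finitely many 2-arc-strong digraphs of independence number 2 that have no non-separating out-branching.
\end{problem}

The digraphs in Section \ref{sec:root} have three vertices of out-degree two, so a restricted form of Conjecture \ref{conj:root} may still hold.

\begin{question}
Let $D$ be 2-arc-strong with $\alpha(D)\le2$, and suppose that all in- and out-degrees are sufficiently large. Is every vertex the root of a non-separating out-branching?
\end{question}

\end{document}
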